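\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Rn}{\mathbb R^{\mathbf n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Sharp H\"ormander estimates on mixed-norm spaces]{Sharp H\"ormander estimates for multi-parameter and multi-linear Fourier multipliers on mixed-norm spaces}
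\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the necessary and sufficient Sobolev regularity for the multi-parameter, multi-linear H\"ormander multiplier theorem on mixed-norm spaces, where each variable carries its own exponents. The result covers Lebesgue exponents in $(1,\infty]$, Hardy exponents in $(0,\infty)$ and $L^u$-based Sobolev norms for all $1<u<\infty$, and it decides every borderline case. The parameters do not decouple: the smoothness needed in one variable depends on the exponents of all the variables integrated before it. We also find the exact smoothness for the corresponding estimates with multi-linear Muckenhoupt weights of limited range. When the exponents are the same in all variables, our result contains the theorem of Chen, He, Lu, Park and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

A bounded function $m$ on $\R^n$ defines the operator $f\mapsto(m\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. By H\"ormander's theorem \cite{Ho}, this operator is bounded on $L^p$, $1<p<\infty$, if the dyadic pieces of $m$, rescaled to the unit annulus, are uniformly in the Sobolev space $L^2_s$ with $s>n/2$. For $L^u_s$ the condition becomes $s>n\max\{1/u,|1/p-1/2|\}$; see \cite{GHHN}, and \cite{Sl} for the limiting case.

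Multi-linear multipliers with smooth symbols go back to Coifman and Meyer \cite{CM}. Sobolev conditions for them were studied by Tomita \cite{To}, by Grafakos and Si \cite{GS}, and in the bilinear case in \cite{GHH,GN}. An almost sharp $L^2$-based theorem was proved in \cite{LHH}. In the multi-parameter setting, the linear theory is due to Carbery and Seeger \cite{CS}, and the smooth multi-linear theory to Muscalu, Pipher, Tao and Thiele \cite{MPTT1,MPTT2}. Multi-linear symbols of limited smoothness were treated in \cite{CL,GHNY,CHLPZ}.

We fix some notation. Let $l,d\ge1$ and $\Rn=\R^{n_1}\times\dots\times\R^{n_d}$. For a bounded function $m$ on $(\Rn)^l$ and Schwartz functions $f_i$ on $\Rn$, put
\[
T_m(f_1,\dots,f_l)(x)=\int m(\xi)\wh{f_1}(\xi_1)\cdots\wh{f_l}(\xi_l)e^{2\pi ix\cdot(\xi_1+\dots+\xi_l)}\,d\xi .
\]
Write $\xi_i=(\xi_{i1},\dots,\xi_{id})$ and $\xi^j=(\xi_{1j},\dots,\xi_{lj})\in\R^{ln_j}$. For $\vec p\in(0,\infty]^d$ the mixed norm is
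\[
\|f\|_{L^{\vec p}}=\big\|\cdots\|f\|_{L^{p_1}(dx_1)}\cdots\big\|_{L^{p_d}(dx_d)},
\]
so the first variable is integrated first. Let $\wh{\Theta_j}$ be smooth, supported in $\{1/2\le|\xi^j|\le2\}$, with dyadic dilates summing to $1$ off the origin. For $\vec u\in(1,\infty)^d$ and $\vec s\in(0,\infty)^d$ define
\[
\mu_k(\xi)=m(2^{k_1}\xi^1,\dots,2^{k_d}\xi^d)\prod_{j=1}^d\wh{\Theta_j}(\xi^j),\qquad
\cA^{\vec u}_{\vec s}[m]=\sup_{k\in\Z^d}\Big\|\prod_{j=1}^d(I-\Delta_{\xi^j})^{s_j/2}\mu_k\Big\|_{L^{\vec u}},
\]
where the mixed norm is taken in $\xi^1,\dots,\xi^d$. Our starting point is the following theorem of Chen, He, Lu, Park and Zhang.

\begin{thmA}[\cite{CHLPZ}]
Let $n_j=n$ and $u_j=u\in(1,2]$ for all $j$. Let $1<p_i<\infty$ and $1/p=\sum_{i=1}^l1/p_i$. If
\begin{equation}\label{old}
s_j>\frac{ln}u\quad\text{and}\quad\frac1p-\frac1{u'}<\frac{s_j}n+\sum_{i\in I}\Big(\frac1{p_i}-\frac1u\Big)
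\end{equation}
for all $j$ and all $I\subset\{1,\dots,l\}$, then $\|T_m(f_1,\dots,f_l)\|_{L^p}\lesssim\cA^{\vec u}_{\vec s}[m]\prod_i\|f_i\|_{L^{p_i}}$.
\end{thmA}

They also showed that \eqref{old} is necessary, apart from some cases of equality.

Theorem A uses the same exponents in all $d$ variables, although the symbol class is invariant under a separate dilation of each. Mixed norms remove this restriction. For smooth symbols, mixed-norm estimates were proved by Benea and Muscalu \cite{BM} and Di Plinio and Ou \cite{DO}, and for multi-parameter Calder\'on--Zygmund operators by Li, Martikainen and Vuorinen \cite{LMV}; see also \cite{BZ}. Hart, Torres and Wu \cite{HTW} gave sufficient Sobolev conditions for one-parameter bilinear symbols on mixed-norm spaces. To our knowledge, the sharp smoothness for multi-parameter symbols on these spaces was not known. We determine it here.

Let $\psi=\psi^1\otimes\dots\otimes\psi^d$, where $\wh{\psi^j}$ is smooth, supported in $\{1/2\le|\xi|\le2\}\subset\R^{n_j}$, with dyadic dilates summing to $1$ off the origin. For $k\in\Z^d$ and a kernel $\phi$ on $\Rn$, put $\phi_k(x)=2^{k_1n_1+\dots+k_dn_d}\phi(2^{k_1}x_1,\dots,2^{k_d}x_d)$. The mixed-norm product Hardy space is defined by
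\[
\|f\|_{H^{\vec p}}=\Big\|\Big(\sum_{k\in\Z^d}|\psi_k*f|^2\Big)^{1/2}\Big\|_{L^{\vec p}},\qquad\vec p\in(0,\infty)^d.
\]
Given $\vec p_i=(p_{i1},\dots,p_{id})$ for $1\le i\le l$, define $\vec q$ by $1/q_j=\sum_{i=1}^l1/p_{ij}$. We always assume $q_j<\infty$, as is needed even for smooth symbols. Set
\begin{equation}\label{sigma}
\sigma_j=\sum_{i=1}^l\frac1{\min\{u_j,2,p_{i1},\dots,p_{ij}\}}-\frac1{\max\{u_j',2,q_1,\dots,q_j\}}.
\end{equation}

\begin{theorem}\label{main}
Let $\vec u\in(1,\infty)^d$ and $\vec s\in(0,\infty)^d$. For each $1\le i\le l$, let either $X_i=L^{\vec p_i}$ with $\vec p_i\in(1,\infty]^d$, or $X_i=H^{\vec p_i}$ with $\vec p_i\in(0,\infty)^d$. Then
\begin{equation}\label{est}
\|T_m(f_1,\dots,f_l)\|_{L^{\vec q}}\lesssim\cA^{\vec u}_{\vec s}[m]\prod_{i=1}^l\|f_i\|_{X_i}
\end{equation}
holds for all bounded $m$ and all Schwartz functions $f_i$ if and only if
\begin{equation}\label{cond}
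\frac{s_j}{n_j}>\max\Big\{\frac l{u_j},\,\sigma_j\Big\},\qquad j=1,\dots,d.
\end{equation}
\end{theorem}

In the setting of Theorem A, condition \eqref{cond} is equivalent to \eqref{old}. The main content of Theorem \ref{main} lies in the case of unequal exponents. There it is not enough to impose the one-parameter condition in each variable, because $\sigma_j$ involves the exponents of $x_1,\dots,x_j$. Here are two examples with $d=2$ and $\vec u=(2,2)$.
\begin{itemize}
\item The linear estimate on $L^{(p_1,p_2)}$, $1<p_1,p_2<\infty$, holds exactly when $s_1>n_1/2$ and $s_2>n_2\max\{\frac12,|\frac1{p_1}-\frac1{p_2}|\}$.
\item The bilinear estimate with $\vec p_1=(p,\infty)$ and $\vec p_2=(\infty,p)$, $1<p\le2$, holds exactly when $s_1>n_1$ and $s_2>n_2\max\{1,\frac2p-\frac12\}$.
\end{itemize}

To state the weighted result we treat the output as an additional index $i=0$. Put
\[
\alpha_{ij}=\frac1{p_{ij}}\ \ (i\ge1),\qquad\alpha_{0j}=1-\frac1{q_j},\qquad\beta_{ij}=\max_{1\le h\le j}\alpha_{ih},\qquad v_j=\min\{u_j,2\}.
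\]
Then $\sum_{i=0}^l\alpha_{ij}=1$ and $\sigma_j=\sum_{i=0}^l\max\{1/v_j,\beta_{ij}\}-1$. A weight is a positive function with locally integrable logarithm, and $\|f\|_{L^{\vec p}(w)}=\|fw\|_{L^{\vec p}}$. For weights $w_1,\dots,w_l$ we write $w=w_1\cdots w_l$ and $w_0=1/w$. Given numbers $\delta_{ij}>0$ ($0\le i\le l$, $1\le j\le d$), we say that $\vec w\in A(\delta)$ if
\begin{equation}\label{Adelta}
\prod_{i=0}^l\Big(\frac1{|Q|}\int_Qw_i^{-1/\delta_{ij}}\,dx_j\Big)^{\delta_{ij}}\le C
\end{equation}
for all $j$, all cubes $Q\subset\R^{n_j}$, and almost all values of the other variables. This is the limited range condition of Li, Martell and Ombrosi \cite{LMO}, imposed in each variable.

\begin{theorem}\label{weighted}
Let $\vec u\in(1,\infty)^d$, $\vec s\in(0,\infty)^d$, $\vec p_i\in(1,\infty]^d$ and $\delta_{ij}>0$. The estimate
\begin{equation}\label{west}
\|T_m(f_1,\dots,f_l)\|_{L^{\vec q}(w)}\le C_{\vec w}\,\cA^{\vec u}_{\vec s}[m]\prod_{i=1}^l\|f_i\|_{L^{\vec p_i}(w_i)}
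\end{equation}
holds for every $\vec w\in A(\delta)$ if and only if \eqref{cond} holds and, for every $j$,
\begin{equation}\label{wcond}
\max_{0\le i\le l}(\beta_{ij}+\delta_{ij})\le1\qquad\text{and}\qquad\frac{s_j}{n_j}\ge\sum_{i=0}^l\max\Big\{\frac1{v_j},\,\beta_{ij}+\delta_{ij}\Big\}-1 .
\end{equation}
\end{theorem}

For example, if $p_{ij}=p_i$ and $\delta_{ij}=1-\alpha_{ij}$, then \eqref{Adelta} is the multi-linear $A_{\vec p}$ condition in each variable, which was studied for Calder\'on--Zygmund operators in \cite{LMV}. By Theorem \ref{weighted}, all these weights are allowed exactly when $s_j\ge ln_j$ for all $j$. For earlier weighted theorems with limited smoothness, see \cite{KW,BD,LS} in one parameter and \cite{CL} in several.

Theorem \ref{weighted} concerns classes of weights and does not characterize individual tuples. Also, we do not consider a single input space in which an infinite exponent occurs together with an exponent at most $1$.

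As in \cite{LHH,CHLPZ}, we cut the kernel into dyadic annuli and estimate each piece by averages over large rectangles. Those averages cannot be controlled by maximal functions here, since the relevant maximal inequalities fail for infinite exponents and for general weights in $A(\delta)$. The main new step, Lemma \ref{majorant}, dominates them by \emph{geometric means} of functions obtained from a separation argument. Geometric means are multiplicative, so H\"older's inequality then finishes the proof. The use of duality together with a lower square function estimate is taken from \cite{LMV}, and Lemma \ref{majorant} is related to the description of $\dot f^{0,q}_\infty$ by Frazier and Jawerth \cite{FJ}.

In the counterexamples, the frequency scales of $x_1$ make the kernel in $x_j$ depend on the position in $x_1,\dots,x_{j-1}$. Each function can then be concentrated so as to exploit its own worst exponent. In one parameter our building blocks are discrete relatives of the examples in \cite{GHH,LHH,CHLPZ}. To exclude equality we superpose many blocks, as Slav\'ikov\'a \cite{Sl} did in the linear case.

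Section \ref{prelim} contains maximal and square function inequalities. Section \ref{red} reduces the sufficiency in both theorems to Proposition \ref{key}, which is proved in Section \ref{proofkey}. Section \ref{counter} proves the necessity.

\medskip
{\bf Notation.} A rectangle is a product $R=R_1\times\dots\times R_d$ of cubes, and $3R$ is its concentric triple. For $k\in\Z^d$, $\cD_k$ is the set of dyadic rectangles with side lengths $2^{-k_j}$. Operations on exponent vectors act coordinatewise. For a cube or rectangle $Q$ we write
\[
\langle F\rangle_{r,Q}=\Big(\frac1{|Q|}\int_Q|F|^r\Big)^{1/r},\qquad\cG_QF=\exp\Big(\frac1{|Q|}\int_Q\log|F|\Big).
\]
Thus $\cG_Q(FG)=\cG_QF\,\cG_QG$ and $\cG_QF\le\langle F\rangle_{r,Q}$. A condition holds \emph{in $x_j$} if it holds on $\R^{n_j}$, uniformly for almost all values of the other variables. The spectrum of a function is the support of its Fourier transform.

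\section{Preliminaries: maximal and square function inequalities}\label{prelim}

Let $\cM^{(j)}$ be the Hardy--Littlewood maximal operator in $x_j$, and put
\[
\cM^{(j)}_rF=(\cM^{(j)}|F|^r)^{1/r},\qquad\cM_{\vec r}=\cM^{(1)}_{r_1}\cdots\cM^{(d)}_{r_d}.
\]
We write $\cM_r$ if all $r_j=r$, and $\cM=\cM_1$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $1<t<\infty$, $U\in A_t(\R^n)$, and $E$ is an iterated Lebesgue or sequence space with exponents in $(1,\infty)$, then the maximal operator, acting componentwise, is bounded on $L^t(U\,dx;E)$. This is the Fefferman--Stein inequality, obtained by repeated extrapolation; see \cite{GR}.
\item[(F2)] $U\in A_\infty(\R^n)$ if and only if $\langle U\rangle_{1,Q}\lesssim\cG_QU$ for all cubes. In that case $U^{1+\eps}\in A_t$ for some $t<\infty$ and all small $\eps\ge0$, with uniform constants \cite{GR}.
\item[(F3)] If $U\in A_2(\R^n)$ and $F_k$ has spectrum in $\{|\xi|\approx2^k\}$, then $\int|\sum_kF_k|^2U\lesssim\sum_k\int|F_k|^2U$ for finite sums \cite{Ku}.
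\item[(F4)] If $F$ is bounded with spectrum in $\{|\xi_j|\lesssim2^{k_j},\ 1\le j\le d\}$, $\zeta$ is a Schwartz function and $r>0$, then $\sup_R|\zeta_k*F|\lesssim\inf_R\cM_rF$ for $R\in\cD_k$. If $k=0$ and $|x-x'|\lesssim1$, then also $|F(x')|^r\lesssim_L\int|F(x+y)|^r(1+|y|)^{-L}dy$ for every $L$. These are the inequalities of Peetre and Plancherel--P\'olya \cite{Tr,FJ}.
\end{enumerate}

\begin{lemma}\label{max}
Let $\vec t\in(0,\infty)^d$, $\delta,\kappa,r>0$, and $E=\ell^{e_1}(\ell^{e_2})$ with $r<e_1,e_2<\infty$. Suppose that $\langle\omega\rangle_{1/\delta,Q}\langle\omega^{-1}\rangle_{1/\kappa,Q}\lesssim1$ in $x_j$, and that
\[
\delta<1/t_h<1/r-\kappa\qquad\text{for }1\le h\le j.
\]
Then $\cM^{(j)}_r$ is bounded on $L^{\vec t}(\omega;E)$.
\end{lemma}

\begin{proof}
Taking $r$-th powers and freezing $x_{j+1},\dots,x_d$, we may assume $r=1$ and $j=d$. Put $\vartheta=\delta+\kappa<1$ and $t_*=\vartheta/\delta$, and define $\wt t_h\in(1,\infty)$ by $1/t_h=(1-\vartheta)/\wt t_h+\delta$. The hypothesis says that $\omega^{t_*/\vartheta}\in A_{t_*}$ in $x_j$. By (F1), $\cM^{(j)}$ is bounded on $Y_0=L^{(\wt t_1,\dots,\wt t_d)}(E)$ and on $Y_1=L^{t_*}(\omega^{1/\vartheta};E)$.

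Let $F$ have norm $1$ in $L^{\vec t}(\omega;E)$. Put $\Psi_0=\omega\|F\|_E$ and $\Psi_h=\|\Psi_{h-1}\|_{L^{t_h}(dx_h)}$, so that $\Psi_d=1$. With $0/0=0$, define
\[
F_0=\frac{|F|}{\|F\|_E}\prod_{h=1}^d\Big(\frac{\Psi_{h-1}}{\Psi_h}\Big)^{t_h/\wt t_h},\qquad
F_1=\omega^{-1/\vartheta}\frac{|F|}{\|F\|_E}\prod_{h=1}^d\Big(\frac{\Psi_{h-1}}{\Psi_h}\Big)^{t_h/t_*}.
\]
Then $\|F_0\|_{Y_0}\le1$, $\|F_1\|_{Y_1}\le1$ and $|F|=F_0^{1-\vartheta}F_1^\vartheta$. Hence $\cM^{(j)}F\le(\cM^{(j)}F_0)^{1-\vartheta}(\cM^{(j)}F_1)^\vartheta$, and H\"older's inequality completes the proof.
\end{proof}

\begin{definition}
Let $\vec t\in(0,\infty)^d$ and $\vec\gamma\in(0,\frac12)^d$. The space $Y=L^{\vec t}(\omega)$ is \emph{$\vec\gamma$-admissible} if for each $j$ there is $\delta_j>0$ such that $\omega^{1/\delta_j}\in A_\infty$ in $x_j$ and $\gamma_j+\delta_j<\min_{h\le j}1/t_h$. It is \emph{admissible} if this holds for some $\vec\gamma$.
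\end{definition}

Every unweighted $L^{\vec t}$ with finite exponents is admissible. Let $E=\ell^2(\ell^1)$, where either index set may be a single point. For small $\eps>0$, duality gives
\begin{equation}\label{dual}
\|\{F_k\}\|_{Y(E)}^\eps=\sup\Big\{\int\sum_k|F_k|^\eps W_k:\ W_k\ge0,\ \|\{W_k\}\|_Z\le1\Big\},
\end{equation}
where $Z=L^{(\vec t/\eps)'}\big(\omega^{-\eps};\ell^{(2/\eps)'}(\ell^{(1/\eps)'})\big)$.

\begin{lemma}\label{adm}
Let $Y$ be $\vec\gamma$-admissible, let $\eps>0$ be sufficiently small, and put $1/\theta_j=1-\eps\gamma_j$. Then $\cM_\eps$ is bounded on $Y(E)$, and $\cM_{\vec\theta}$ is bounded on $Z$.
\end{lemma}

\begin{proof}
By (F2) there is $\kappa>0$ with $\langle\omega\rangle_{1/\delta_j,Q}\langle\omega^{-1}\rangle_{1/\kappa,Q}\lesssim1$ in $x_j$. The first claim follows from Lemma \ref{max}. For the second, apply that lemma to $\omega^{-\eps}$, with $(\eps\kappa,\eps\delta_j,\theta_j)$ in place of $(\delta,\kappa,r)$. Its hypotheses become $\gamma_j<1/2$ and
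\[
\eps\kappa<1-\eps/t_h<1-\eps\gamma_j-\eps\delta_j\qquad(h\le j),
\]
and these hold for small $\eps$.
\end{proof}

The next lemma will give both a lower square function estimate and the hybrid square-maximal estimates on Hardy spaces. Its proof uses a classical level set argument; compare \cite{CF,MPTT1}. The relation $k\le k'$ is meant coordinatewise.

\begin{lemma}\label{partial}
Let $Y$ be admissible, $S\subset\{1,\dots,d\}$ and $A\ge1$. Let $g_{\lambda,k}$, $k\in\Z^S$, be finitely many bounded continuous functions with spectra in $\{A^{-1}2^{k_j}\le|\xi_j|\le A2^{k_j},\ j\in S\}$. Then
\[
\Big\|\Big(\sum_\lambda\sup_{k'}\Big|\sum_{k\le k'}g_{\lambda,k}\Big|^2\Big)^{1/2}\Big\|_Y\lesssim\Big\|\Big(\sum_{\lambda,k}|g_{\lambda,k}|^2\Big)^{1/2}\Big\|_Y .
\]
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. We use the scalar case of \eqref{dual}, with $\eps<1$. By Lemma \ref{adm}, $\cM$ is bounded on $Z$, say with norm $C$. For $W\ge0$, Rubio de Francia's majorant $U=\sum_{\nu\ge0}(2C)^{-\nu}\cM^\nu W$ satisfies $U\ge W$, $\|U\|_Z\le2\|W\|_Z$ and $\cM U\le2CU$. So it suffices to prove the inequality in $L^\eps(U\,dx)$ when $\cM U\lesssim U$. After freezing variables we may assume $S=\{1,\dots,d\}$.

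Choose $\eta=\eta^1\otimes\dots\otimes\eta^d$, where $\eta^j$ is smooth, is supported in the unit ball, has mean zero, and satisfies $\wh{\eta^j}\ne0$ on $\{A^{-1}\le|\xi|\le A\}$. For a finite family of bounded functions $h=\{h_{\lambda,k}\}$ put
\[
\mathcal Ph=\Big(\sum_\lambda\sup_{k'}\Big|\sum_{k\le k'}\eta_k*h_{\lambda,k}\Big|^2\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{L2}
\int(\mathcal Ph)^2U\lesssim\sum_{\lambda,k}\int|h_{\lambda,k}|^2U.
\end{equation}
It is enough to treat one $\lambda$, which we omit. Write $\eta_k*h_k=\sum_{a\in\Z^d}F_{a,k}$ with $F_{a,k}=\psi_{k+a}*\eta_k*h_k$. Smoothness and cancellation give $|F_{a,k}|\lesssim2^{-|a|}\cM h_k$. Fix $a$, and restrict $k$ to a residue class modulo $3\Z^d$. The spectra are then separated, so every partial sum $\sum_{k\le k'}F_{a,k}$ is the convolution of $\sum_kF_{a,k}$ with a $d$-parameter dilate of a fixed Schwartz function. It is therefore $O(\cM(\sum_kF_{a,k}))$. Applying (F1) and (F3) in each variable and summing in $a$ gives \eqref{L2}.

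Now $g_{\lambda,k}=\eta_k*h_{\lambda,k}$ with $h_{\lambda,k}=\zeta_k*g_{\lambda,k}$, for a fixed Schwartz function $\zeta$. Put
\[
H=\Big(\sum_{\lambda,k}\sum_{R\in\cD_k}\sup_R|h_{\lambda,k}|^2\,\one_R\Big)^{1/2}.
\]
By (F4) with $r<\eps$ and by (F1), $\int H^\eps U\lesssim\int(\sum|g_{\lambda,k}|^2)^{\eps/2}U$.

Fix $\tau>0$ and let $\Omega=\{H>\tau\}$. Call $R$ bad if $|R\cap\Omega|>|R|/2$. Write $h=h'+h''$, where $h'_{\lambda,k}$ is the restriction of $h_{\lambda,k}$ to the bad rectangles of $\cD_k$. Then $\mathcal Ph'$ vanishes outside the triples of the bad rectangles. These lie in $\{\cM\one_\Omega\ge c\}$, a set of $U$-measure $O(U(\Omega))$. If $R$ is not bad, then $U(R)\lesssim U(R\setminus\Omega)$ because $\cM U\lesssim U$. Hence $\sum\int|h''_{\lambda,k}|^2U\lesssim\int_{\{H\le\tau\}}H^2U$. By \eqref{L2},
\[
U(\{\mathcal Ph>\tau\})\lesssim U(\{H>\tau\})+\tau^{-2}\int_{\{H\le\tau\}}H^2U .
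\]
Integration against $\tau^{\eps-1}d\tau$ gives $\int(\mathcal Ph)^\eps U\lesssim\int H^\eps U$, as required.
\end{proof}

We need some more notation. A Schwartz function $\phi$ is \emph{of type $S$} if its spectrum is compact and avoids $\{\xi_j=0\}$ for each $j\in S$. For a sequence indexed by $k=(k_S,k_{S^c})\in\Z^d$, define the mutually dual norms
\[
\|c\|_{E_S}=\Big(\sum_{k_S}\sup_{k_{S^c}}|c_k|^2\Big)^{1/2},\qquad
\|c\|_{E_S'}=\Big(\sum_{k_S}\Big(\sum_{k_{S^c}}|c_k|\Big)^2\Big)^{1/2}.
\]
Let $\|F\|^{\leftarrow}_{\vec\rho}$ be the mixed norm with exponent $\rho_j$ in $x_j$, taken in the \emph{reverse} order, so that $x_d$ is integrated first. For a rectangle $R$ put
\[
[F]_{\vec\rho,R}=\|F\one_{3R}\|^{\leftarrow}_{\vec\rho}\prod_{j=1}^d|R_j|^{-1/\rho_j}.
\]
Then $[F]_{\vec\rho,R}\lesssim\inf_R\cM_{\vec\rho}F$.

\section{The main reduction}\label{red}

We prove the sufficiency in both theorems at once. In Theorem \ref{main} put $w_i=1$. In Theorem \ref{weighted} put $X_i=L^{\vec p_i}(w_i)$.

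We first choose auxiliary exponents. Since $\prod_{i=0}^l\cG_Q(w_i^{-1})=1$, Jensen's inequality and (F2) show that \eqref{Adelta} is equivalent to
\begin{equation}\label{Ainf}
w_i^{-1/\delta_{ij}}\in A_\infty\ \text{ in }x_j\qquad(0\le i\le l,\ 1\le j\le d).
\end{equation}
By (F2), \eqref{Ainf} survives a small decrease of all $\delta_{ij}$. After such a decrease both inequalities in \eqref{wcond} are strict. Indeed, the right side of the second one either decreases strictly or equals $\sigma_j$, and in the latter case we use \eqref{cond}. In Theorem \ref{main} we simply take all $\delta_{ij}>0$ small. In both cases we can choose numbers $a_{ij}$ with
\begin{equation}\label{aij}
a_{ij}>\max\Big\{\frac1{v_j},\beta_{ij}+\delta_{ij}\Big\},\qquad\frac l{u_j}\le\sum_{i=0}^la_{ij}-1<\frac{s_j}{n_j},
\end{equation}
and with $a_{ij}<1$ unless $i\ge1$ and $X_i$ is a Hardy space. To do so, start just above the lower bounds and increase the $a_{ij}$ if necessary, using $l/u_j<l$. Put $\rho_{ij}=\max\{1,1/a_{ij}\}$. Then
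\begin{equation}\label{rho}
1\le\rho_{ij}\le v_j,\qquad\sum_{i=0}^l\frac1{\rho_{ij}}\ge1+\frac l{u_j}.
\end{equation}
The last inequality follows from the first if some $\rho_{ij}=1$, and from \eqref{aij} otherwise.

Next we decompose the symbol. Put $\xi_0=-(\xi_1+\dots+\xi_l)$. On the support of $\mu_k$, for each $j$, all of $|\xi_{0j}|,\dots,|\xi_{lj}|$ are at most $2l$, and at least two of them are at least $1/(2l^2)$. Take even functions $\Phi^j,\Psi^j\in C_c^\infty(\R^{n_j})$ with $\Phi^j+\Psi^j=1$ on $\{|\xi|\le2l\}$, such that $\Phi^j$ is supported in $\{|\xi|<1/(2l^2)\}$ and $\Psi^j$ vanishes near $0$. Take also an even $\chi\in C_c^\infty(\{|x|<1/4\})$ such that $\wh\chi$ has no zero on a sufficiently large ball. Expanding $\prod_{i,j}(\Phi^j+\Psi^j)(\xi_{ij})$, we write $\mu_k$ as a sum of a fixed number of terms
\begin{equation}\label{term}
\mu_k(\xi)\prod_{i=0}^l\wh\chi(\xi_i)\wh{\phi^i}(\xi_i).
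\end{equation}
Here $\phi^i$ is even, independent of $k$ and of type $S_i$, and \emph{each $j$ belongs to at least two of the sets $S_0,\dots,S_l$}. We fix one such term.

Let $\Xi^j_0$ be smooth on $\R^{ln_j}$, equal to $1$ near $0$, and supported in $\{|y|\le1/2\}$. For $\nu\ge1$ put $\Xi^j_\nu=\Xi^j_0(2^{-\nu}\cdot)-\Xi^j_0(2^{1-\nu}\cdot)$. For $M\in\mathbb N_0^d$ define $\mu_{k,M}$ by $\mu_{k,M}^\vee(y)=\mu_k^\vee(y)\prod_j\Xi^j_{M_j}(y^j)$. Then $\sum_M\mu_{k,M}=\mu_k$ in $L^2$. The Fourier transform of $\Xi^j_\nu(y)(1+4\pi^2|y|^2)^{-s_j/2}$ has $L^1$ norm $O(2^{-\nu s_j})$, so
\begin{equation}\label{decay}
\|\mu_{k,M}\|_{L^{\vec u}}\lesssim2^{-M\cdot\vec s}\,\cA^{\vec u}_{\vec s}[m].
\end{equation}
Let $B_{k,M}$ be the $l$-linear operator whose symbol is $\mu_{k,M}(\xi)\prod_{i=0}^l\wh\chi(\xi_i)$, evaluated at $(2^{-k_1}\xi^1,\dots,2^{-k_d}\xi^d)$. For a finite set $\mathcal K\subset\Z^d$ put
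\[
T^M(f_1,\dots,f_l)=\sum_{k\in\mathcal K}\phi^0_k*B_{k,M}(\phi^1_k*f_1,\dots,\phi^l_k*f_l).
\]

\begin{proposition}\label{key}
For $f_i\in L^2$, uniformly in $\mathcal K$ and $M$,
\[
\|T^M(f_1,\dots,f_l)\|_{L^{\vec q}(w)}\lesssim\cA^{\vec u}_{\vec s}[m]\prod_{j=1}^d2^{-M_j\left(s_j-n_j(\sum_{i=0}^la_{ij}-1)\right)}\prod_{i=1}^l\|f_i\|_{X_i}.
\]
\end{proposition}

\begin{proof}[Proof of the sufficiency in Theorems \ref{main} and \ref{weighted}]
By \eqref{aij}, the bounds in Proposition \ref{key} decay geometrically in $M$. A positive power of the quasi-norm of $L^{\vec q}(w)$ is subadditive, so we may sum over $M$ and over the terms \eqref{term}. This proves the desired estimate for the truncated symbols
\[
m_{\mathcal K}(\xi)=m(\xi)\sum_{k\in\mathcal K}\prod_j\wh{\Theta_j}(2^{-k_j}\xi^j),
\]
uniformly in $\mathcal K$. For Schwartz functions, $T_{m_{\mathcal K}}(f_1,\dots,f_l)\to T_m(f_1,\dots,f_l)$ pointwise as $\mathcal K\uparrow\Z^d$. Fatou's lemma finishes the proof.
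\end{proof}

\begin{remark}
Estimate \eqref{west} also holds for bounded, compactly supported $f_i$. Indeed, \eqref{cond} remains true when the infinite exponents are replaced by large finite ones. On the resulting unweighted spaces, $T_{m_{\mathcal K}}$ converges strongly to the bounded extension of $T_m$, by density. Fatou's lemma then applies along a subsequence.
\end{remark}

\section{Proof of Proposition \ref{key}}\label{proofkey}

We fix $M$; no implicit constant below depends on it. Put $N_j=2^{M_jn_j}$. For a dyadic rectangle $R$, define $k(R)$ by $R\in\cD_{k(R)-M}$. The letter $\cR$ denotes a finite family of dyadic rectangles, and all constants are independent of $\cR$.

\subsection{The estimate on one rectangle}

\begin{lemma}\label{single}
If $k(R)=k$ and $F_i\in L^2\cap L^\infty$, then
\[
[\one_RB_{k,M}(F_1,\dots,F_l)]_{\vec\rho_0',R}\lesssim\|\mu_{k,M}\|_{L^{\vec u}}\prod_{j=1}^dN_j^{\sum_{i=0}^l1/\rho_{ij}-1}\prod_{i=1}^l[F_i]_{\vec\rho_i,R}.
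\]
\end{lemma}

\begin{proof}
By scaling we may take $k=0$, so that $|R_j|=N_j$. The kernel of $B_{0,M}$ is supported where $|y_{ij}|\le2^{M_j}$. Hence we may assume that each $F_i$ is supported in $3R$. By duality with a bounded function $F_0$ supported in $R$, and by H\"older's inequality, it suffices to show that
\begin{equation}\label{young}
\Big\|\prod_{i=0}^l(\wh\chi\wh{F_i})(\xi_i)\Big\|_{L^{\vec u'}}\lesssim\prod_{i=0}^l\|F_i\|^{\leftarrow}_{\vec\rho_i}.
\end{equation}
By \eqref{rho}, $1/\rho_{ij}'\le1/u_j'$ and $\sum_i1/\rho_{ij}'\le l/u_j'$. So we can choose $t_{ij}\in[u_j',\rho_{ij}']$ with $\sum_{i=0}^lu_j'/t_{ij}=l$. For functions $G_i$ on $\R^{n_j}$, Young's inequality gives
\[
\Big\|\prod_{i=0}^lG_i(\xi_{ij})\Big\|_{L^{u_j'}(d\xi^j)}=\big(|G_0|^{u_j'}*\dots*|G_l|^{u_j'}(0)\big)^{1/u_j'}\le\prod_{i=0}^l\|G_i\|_{L^{t_{ij}}}.
\]
Applying this for $j=1,\dots,d$ in turn, we bound the left side of \eqref{young} by
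\[
\prod_{i=0}^l\|\wh\chi\wh{F_i}\|_{L^{\vec t_i}}\lesssim\prod_{i=0}^l\|\wh{F_i}\|_{L^{\vec\rho_i'}}.
\]
Finally, $\|\wh F\|_{L^{\vec\rho'}}\le\|F\|^{\leftarrow}_{\vec\rho}$ for $\vec\rho\in[1,2]^d$. To see this, apply the Hausdorff--Young inequality in the first variable. Since $\rho_1\le2\le\rho_h'$, Minkowski's inequality moves the $L^{\rho_1}$ norm to the outside. Then repeat in the remaining variables.
\end{proof}

\subsection{Summation over rectangles}

\begin{lemma}\label{synth}
Let $Y$ be $\vec\gamma$-admissible and let $\phi$ be of type $S$. For $R\in\cR$, let $b_R$ be supported in $3R$ and satisfy $[b_R]_{1/\vec\gamma,R}\le\cG_Rh_{k(R)}<\infty$. Then
\[
\Big\|\sum_{R\in\cR}\phi_{k(R)}*b_R\Big\|_Y\lesssim\|\{h_k\}\|_{Y(E_S')}.
\]
\end{lemma}

\begin{proof}
Put $G_k=\sum_{k(R)=k}\phi_k*b_R$. Lemma \ref{partial}, applied to the functions $\sum_{k_{S^c}}G_k$, gives $\|\sum_kG_k\|_Y\lesssim\|\{G_k\}\|_{Y(E_S')}$.

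Take $\eps$ and $\vec\theta$ from Lemma \ref{adm}. Let $R,R'\in\cD_{k-M}$ differ by the integer vector $\nu$, measured in units of their side lengths. Since $M_j\ge0$, for every $L$ we have
\[
[\phi_k*b_R]_{1/\vec\gamma,R'}\le\|\phi_k\|_{L^1(3R'-3R)}[b_R]_{1/\vec\gamma,R}\lesssim_L(1+|\nu|)^{-L}\langle h_k\rangle_{\eps,R}.
\]
Also $\langle h_k\rangle_{\eps,R}\lesssim(1+|\nu|)^{(n_1+\dots+n_d)/\eps}\inf_{R'}\cM_\eps h_k$. Summing in $R$ gives $[G_k]_{1/\vec\gamma,R'}\lesssim\inf_{R'}\cM_\eps h_k$. Since $\eps\gamma_j+1/\theta_j=1$, H\"older's inequality yields, for $W_k\ge0$,
\[
\int_{R'}|G_k|^\eps W_k\le|R'|\,[G_k]^\eps_{1/\vec\gamma,R'}[W_k]_{\vec\theta,R'}\lesssim\int_{R'}(\cM_\eps h_k)^\eps\,\cM_{\vec\theta}W_k .
\]
Sum over $R'$ and $k$, and use \eqref{dual} and Lemma \ref{adm}.
\end{proof}

\subsection{Domination by geometric means}

\begin{lemma}\label{majorant}
Let $1\le i\le l$ and $f\in L^2\cap X_i$. There are functions $g_k\ge0$ such that
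\[
[\phi^i_{k(R)}*f]_{\vec\rho_i,R}\le\cG_Rg_{k(R)}\quad(R\in\cR),\qquad
\|\{g_k\}\|_{L^{\vec p_i}(w_i;E_{S_i})}\lesssim\prod_{j=1}^dN_j^{a_{ij}-1/\rho_{ij}}\,\|f\|_{X_i}.
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi^i$, $S=S_i$ and $A_R=[\phi_{k(R)}*f]_{\vec\rho_i,R}$.

\emph{Lebesgue spaces.} Here $a_{ij}=1/\rho_{ij}$. Take a cube $Q_0$ containing all $R\in\cR$, and divide it into a grid of equal cubes such that each $R\in\cR$ is a union of grid cubes. Let $\mathcal V$ be the space of real sequences $\{g_k\}_{k\in k(\cR)}$ of functions that are supported in $Q_0$ and constant on grid cubes. Give it the unweighted norm of $L^{\vec p_i}(E_S)$. This space is finite-dimensional, and its dual is $\mathcal V$ with the norm of $L^{\vec p_i'}(E_S')$. The set
\[
\mathcal C=\{g\in\mathcal V:\ g\ge0,\ \ \cG_Rg_{k(R)}\ge A_R\,\cG_Rw_i\ \text{ for all }R\in\cR\}
\]
is nonempty and closed. It is convex because the geometric mean is concave. Let $D$ be the least norm of an element of $\mathcal C$. If $g$ is a minimizer, then $g/w_i$ is the required sequence, provided that $D\lesssim\|f\|_{X_i}$.

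By the separation theorem there is $h$ in the dual unit ball with $\int\sum_kg_kh_k\ge D$ for all $g\in\mathcal C$. Increasing $h$ preserves this inequality. So we may assume that $h>0$ on $Q_0$ and that $h$ has norm at most $2$. The sequence
\[
g_k=\sum_{R\in\cR,\ k(R)=k}A_R\,\cG_R(w_ih_k)\frac{\one_R}{h_k}
\]
belongs to $\mathcal C$. Therefore $D\le\sum_R|R|A_R\,\cG_R(w_ih_{k(R)})$.

By duality, the term with index $R$ equals $\int(\phi_{k(R)}*f)\,b_R$ for some $b_R$ supported in $3R$ with $[b_R]_{\vec\rho_i',R}\le\cG_R(w_ih_{k(R)})$. Since $\min_{h\le j}1/p_{ih}'=1-\beta_{ij}$, \eqref{Ainf} and \eqref{aij} show that $Y=L^{\vec p_i'}(w_i^{-1})$ is $\vec\gamma$-admissible with $\gamma_j=1-a_{ij}=1/\rho_{ij}'$. As $\phi$ is even, Lemma \ref{synth} gives
\[
D\le\|f\|_{X_i}\Big\|\sum_R\phi_{k(R)}*b_R\Big\|_Y\lesssim\|f\|_{X_i}\|\{w_ih_k\}\|_{Y(E_S')}\le2\|f\|_{X_i}.
\]

\emph{Hardy spaces.} Here $w_i=1$. Let $F_k$ be the sum of $\psi_{k'}*f$ over all $k'$ with $|k_j'-k_j|\le C$ for $j\in S$ and $k_j'\le k_j+C$ for $j\notin S$. The sum converges uniformly. If $C$ is large, then $\phi_k*f=\phi_k*F_k$. Lemma \ref{partial}, with $S^c$ in place of $S$ and with $\lambda=k'_S$, and Fatou's lemma give
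\[
\|\{F_k\}\|_{L^{\vec p_i}(E_S)}\lesssim\|f\|_{H^{\vec p_i}}.
\]
Put $F_k^*=\sum_{Q\in\cD_k}\sup_Q|\phi_k*f|\,\one_Q$ and $r_j=1/a_{ij}\le\rho_{ij}$. By (F4), $F_k^*\lesssim\cM_\eps F_k$ for any $\eps>0$. Since $F_k^*$ is constant on each rectangle of $\cD_k$, the inclusions $\ell^{r_j}\subset\ell^{\rho_{ij}}$ show that, for $k=k(R)$,
\[
A_R\le\prod_jN_j^{a_{ij}-1/\rho_{ij}}\,[F_k^*]_{\vec r,R}\lesssim\prod_jN_j^{a_{ij}-1/\rho_{ij}}\,\inf_R\cM_{\vec r}\cM_\eps F_k .
\]
Let $g_k$ be the corresponding multiple of $\cM_{\vec r}\cM_\eps F_k$, with $\eps$ small. To estimate its norm, move the supremum in $k_{S^c}$ inside the maximal operators. Since $r_j<\min\{2,p_{i1},\dots,p_{ij}\}$, Lemma \ref{max} with $\omega=1$ gives the required bound.
\end{proof}

\subsection{Conclusion of the proof}
Let $k(\cR)\subset\mathcal K$. Let $\{g_{i,k}\}$ be given by Lemma \ref{majorant} for $f_i$, and put $h_k=\prod_{i=1}^lg_{i,k}$. For $R\in\cR$ and $k=k(R)$ put
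\[
b_R=\one_RB_{k,M}(\phi^1_k*f_1,\dots,\phi^l_k*f_l).
\]
By Lemma \ref{single}, \eqref{decay} and the multiplicativity of $\cG_R$,
\begin{equation}\label{bR}
[b_R]_{\vec\rho_0',R}\lesssim\cA^{\vec u}_{\vec s}[m]\,2^{-M\cdot\vec s}\prod_jN_j^{\sum_{i=0}^l1/\rho_{ij}-1}\;\cG_Rh_{k(R)}.
\end{equation}

For numerical sequences we have $\sum_k\prod_{i=0}^l|c_{i,k}|\le\prod_{i=0}^l\|c_i\|_{E_{S_i}}$. Indeed, sum in $k_1,\dots,k_d$ in turn, placing $c_i$ in $\ell^2$ if $j\in S_i$ and in $\ell^\infty$ otherwise. This is possible because each $j$ lies in at least two of the $S_i$. Moving the suprema inside the square sums only increases the result. By duality, $\|\{h_k\}\|_{E'_{S_0}}\le\prod_{i=1}^l\|\{g_{i,k}\}\|_{E_{S_i}}$ pointwise. H\"older's inequality now gives
\begin{equation}\label{hk}
\|\{h_k\}\|_{L^{\vec q}(w;E'_{S_0})}\lesssim\prod_{i=1}^l\Big(\|f_i\|_{X_i}\prod_jN_j^{a_{ij}-1/\rho_{ij}}\Big).
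\end{equation}

Since $\min_{h\le j}1/q_h=1-\beta_{0j}$, the space $L^{\vec q}(w)$ is $\vec\gamma$-admissible with $\gamma_j=1-a_{0j}=1/\rho_{0j}'$. Lemma \ref{synth}, \eqref{bR} and \eqref{hk} give the bound of Proposition \ref{key} for $\sum_{R\in\cR}\phi^0_{k(R)}*b_R$. As $\cR$ increases to $\bigcup_{k\in\mathcal K}\cD_{k-M}$, this sum converges pointwise to $T^M(f_1,\dots,f_l)$. Fatou's lemma completes the proof. \qed

\section{Counterexamples}\label{counter}

Fix $j$, and write $n=n_j$, $u=u_j$, $v=v_j$, $s=s_j$. From now on $k$ denotes a parameter index rather than a scale, and $e_k$ is the first unit vector of $\R^{n_k}$.

\subsection{A discrete model}
Let $1\le h\le j$. We consider finitely supported sequences $F(z,\nu)$, where $z=(z_1,\dots,z_{h-1})\in(\Z^n)^{h-1}$ and $\nu\in\Z^n$. Let $\|F\|_{\vec t}$ be the mixed norm with exponents $t_1,\dots,t_h$ in $z_1,\dots,z_{h-1},\nu$, taken in this order. For a finitely supported kernel $K_z(y)$, $y\in(\Z^n)^l$, put
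\[
T_K(F_1,\dots,F_l)(z,\nu)=\sum_yK_z(y)\prod_{i=1}^lF_i(z,\nu-y_i),\qquad\|K\|=\sup_z\|\wh{K_z}\|_{L^u_s(\T^{ln})}.
\]
We study the inequality
\begin{equation}\tag{$D_h$}
\|T_K(F_1,\dots,F_l)\|_{\vec q}\lesssim\|K\|\prod_{i=1}^l\|F_i\|_{\vec p_i}.
\end{equation}
A weight $\omega$ is called \emph{tempered} if $\omega(x+y)\le C(1+|y|)^C\omega(x)$.

\begin{lemma}\label{transfer}
{\rm(a)} Estimate \eqref{est} implies $(D_h)$ for $1\le h\le j$.

{\rm(b)} Suppose that \eqref{west} holds for a tuple of tempered weights. For $k<j$, let $\iota_k$ be an injection of a finite set $Z_k\subset\Z^n$ into $\Z^{n_k}$, and put $\iota(z,\nu)=(\iota_1z_1,\dots,\iota_{j-1}z_{j-1},\nu,0,\dots,0)$. Then, for $h=j$ and sequences supported where $z\in\prod_kZ_k$,
\[
\|(w\circ\iota)T_K(F_1,\dots,F_l)\|_{\vec q}\lesssim\|K\|\prod_{i=1}^l\|(w_i\circ\iota)F_i\|_{\vec p_i},
\]
with a constant independent of the $Z_k$ and $\iota_k$.
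\end{lemma}

\begin{proof}
We prove (b) and the case $h=j$ of (a) together, with $w_i=1$ in the latter. Let $\theta$ be a Schwartz function on $\Rn$ with compact spectrum that equals $1$ at $0$ and vanishes at all other integer points. Fix a large integer $\Lambda$. Assign distinct positive powers $\Lambda_z$ of $\Lambda$ to the finitely many relevant $z$; if $j=1$, take $\Lambda_z=\Lambda$. Put $\lambda_z=(\Lambda_ze_1,\Lambda e_2,\dots,\Lambda e_d)$ and
\[
f_i=\sum_zf_{i,z},\qquad f_{i,z}(x)=e^{2\pi i\lambda_z\cdot x}\sum_\nu F_i(z,\nu)\,\theta(x-\iota(z,\nu)).
\]
The spectrum of $f_{i,z}$ meets the supports of boundedly many dilates of $\wh\psi$. Hence both $|f_i|$ and its square function are at most $C_L\sum_{z,\nu}|F_i(z,\nu)|(1+|x-\iota(z,\nu)|)^{-L}$, for every $L$. It follows that $\|f_i\|_{X_i}\lesssim\|(w_i\circ\iota)F_i\|_{\vec p_i}$.

Let $\kappa$ be a smooth tensor product on $\Rn$ that equals $1$ where all $|\xi_k-e_k|\le1/4$ and is supported where all $|\xi_k-e_k|\le1/2$. For arbitrary signs, put
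\[
m(\xi)=\sum_z\pm\wh{K_z}(\xi^j)\prod_{i=1}^l\kappa(\xi_{i1}/\Lambda_z,\xi_{i2}/\Lambda,\dots,\xi_{id}/\Lambda).
\]
Each rescaled dyadic piece of $m$ is a sum of boundedly many tensor products. In each of them, the $j$-th factor is a bump function times a bounded dilate of some $\wh{K_z}$, and the other factors are uniformly smooth bump functions. Thus $\cA^{\vec u}_{\vec s}[m]\lesssim\|K\|$. Moreover,
\[
T_m(f_1,\dots,f_l)=\sum_z\pm G_z,\qquad G_z(x)=\sum_yK_z(y)\prod_{i=1}^lf_{i,z}(x_1,\dots,x_j-y_i,\dots,x_d),
\]
and $G_z(\iota(z,\nu))=T_K(F_1,\dots,F_l)(z,\nu)$.

Let $\eps=\min\{1,q_1,\dots,q_d\}$ and $G=\sup_z|G_z|$. By Khintchine's inequality and Minkowski's inequality in $L^{\vec q/\eps}$,
\[
\|wG\|_{L^{\vec q}}\lesssim\|K\|\prod_i\|f_i\|_{X_i}.
\]
After a modulation, each $G_z$ has spectrum in a fixed ball. So (F4) shows that, for $x$ in the unit cube centered at $\iota(z,\nu)$,
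\[
|(wG_z)(\iota(z,\nu))|^\eps\lesssim_L\int(wG)^\eps(x+y)(1+|y|)^{-L}\,dy .
\]
Another application of Minkowski's inequality gives the claim.

It remains to show that $(D_h)$ implies $(D_{h-1})$. Given data $F_i,K$ for $(D_{h-1})$ and a cube $B\subset\Z^n$, put $\wt F(z,z_{h-1},\nu)=F(z,\nu-z_{h-1})\one_B(z_{h-1})$, and use the kernel $K_z$ for all $z_{h-1}\in B$. The inputs $\wt F_i$ then produce the output $\wt F_0$, where $F_0=T_K(F_1,\dots,F_l)$. As $B$ grows, $\|\wt F\|_{\vec t}=(1+o(1))|B|^{1/t_h}\|F\|_{\vec t}$. The powers of $|B|$ cancel, and $(D_{h-1})$ follows.
\end{proof}

\subsection{Building blocks}
Let $b=l+1$. Below, $N$ is a positive power of $b$, and $V=N^n$. If $\mu_N$ are finitely many trigonometric polynomials of degree $O(N)$, then
\begin{equation}\label{sob}
\Big\|\sum_N\mu_N\Big\|_{L^u_s}\lesssim\Big(\sum_N\big(N^s\|\mu_N\|_{L^u}\big)^v\Big)^{1/v}.
\end{equation}
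Indeed, only $N\gtrsim2^\nu$ contribute to the $\nu$-th Littlewood--Paley piece. Since $s>0$, the right side therefore controls the norm in $B^s_{u,v}$, and this space embeds in $L^u_s$.

We need sequences $P_N$ on $\Z^n$ such that
\begin{equation}\label{PN}
|P_N|=\one_{[0,N)^n},\qquad\|\wh{P_N}\|_{L^u}\lesssim V^{1/v'}.
\end{equation}
If $u\le2$, take $P_N=\one_{[0,N)^n}$. If $u>2$, we use the base $b$ version of the Rudin--Shapiro sequence \cite{Ru}. Let $\varpi=e^{2\pi i/b}$. For $n=1$ and $\nu\ge0$ with digits $\nu_0,\nu_1,\dots$ in base $b$, put $P(\nu)=\varpi^{\sum_a\nu_a\nu_{a+1}}$. For $n>1$ take tensor products. Set $P_N=P\one_{[0,N)^n}$.

For $n=1$ and $0\le r<b$, the sums $Q_{a,r}(\xi)=\sum_{0\le\nu<b^a}P(\nu)\varpi^{r\nu_{a-1}}e^{-2\pi i\nu\xi}$, with $Q_{0,r}=1$, satisfy
\[
Q_{a+1,r}=\sum_{c=0}^{b-1}\varpi^{rc}e^{-2\pi icb^a\xi}Q_{a,c}.
\]
Hence $\sum_r|Q_{a,r}|^2=b^{a+1}$. So for $u>2$ we even have $\|\wh{P_N}\|_{L^\infty}\lesssim V^{1/2}$, in every dimension.

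For finitely supported $g_0,\dots,g_l$ on $\Z^n$ define
\begin{equation}\label{Pi}
\Pi[g_0,\dots,g_l](F_1,\dots,F_l)(\nu)=\sum_{t\in\Z^n}g_0(\nu-t)\prod_{i=1}^l\sum_{\nu'}F_i(\nu'+t)\overline{g_i(\nu')}.
\end{equation}
This operator has symbol $\wh{g_0}(\xi_1+\dots+\xi_l)\prod_{i\ge1}\overline{\wh{g_i}(\xi_i)}$. If some $g_i$ is a unit point mass, the $L^u$ norm of the symbol equals $\prod_{i=0}^l\|\wh{g_i}\|_{L^u}$.

Put $\alpha_{i0}=1/v$. Fix $h$ and indices $k(0),\dots,k(l)\in\{0,\dots,h\}$, not all zero, and let
\[
\tau=\sum_{i=0}^l\alpha_{i,k(i)}-1,\qquad D=\#\{i:k(i)=0\}.
\]
Let $B_N=[N,2N)^n\cap\Z^n$; these sets are pairwise disjoint. For $z\in B_N^{h-1}$ define
\[
g_i^N(z,\cdot)=\begin{cases}
\text{the translate of $P_N$ supported on $B_N$},&k(i)=0,\\
\text{the unit mass at $z_{k(i)}$},&1\le k(i)<h,\\
\text{the unit mass at $0$},&k(i)=h,
\end{cases}
\]
and put $g^N_i(z,\cdot)=0$ for other $z$. Then $\|g_i^N\|_{\vec t}=V^{1/t_1+\dots+1/t_h}$, with the term $1/t_{k(i)}$ omitted if $k(i)\ge1$. Since $1/q_k=\sum_{i\ge1}\alpha_{ik}=1-\alpha_{0k}$, this gives
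\begin{equation}\label{ratio}
V^{\#\{i\ge1:\,k(i)=0\}}\frac{\|g_0^N\|_{\vec q}}{\prod_{i\ge1}\|g^N_i\|_{\vec p_i}}=V^{\tau+D/v'}.
\end{equation}
Let $F_0^N=g_0^N/\|g_0^N\|_{\vec q}$, and $F_i^N=g_i^N/\|g_i^N\|_{\vec p_i}$ for $i\ge1$. Let $K^N_z$ be the kernel of $V^{-\tau-D/v'}\Pi[g_0^N(z,\cdot),\dots,g_l^N(z,\cdot)]$. Then
\begin{equation}\label{block}
\|\wh{K^N_z}\|_{L^u}\lesssim V^{-\tau},\qquad T_{K^N}(F_1^N,\dots,F_l^N)=F_0^N\ \text{ on the support of }F_0^N .
\end{equation}
The first claim follows from \eqref{PN}. For the second, note that only $t=0$ contributes in \eqref{Pi}. This holds at every point if some input is a point mass, and it holds on the support of $g_0^N$ if $g_0^N$ is a point mass. Now use \eqref{ratio}.

\subsection{Necessity in Theorem \ref{main}}
For $0\le h\le j$ put $\tau_h=\sum_{i=0}^l\max_{0\le k\le h}\alpha_{ik}-1$. Then $\tau_0\le\dots\le\tau_j=\sigma_j$. Consider the least $h$ with $\tau_h=\sigma_j$. By Lemma \ref{transfer}(a), the necessity of \eqref{cond} follows from the next two propositions.

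\begin{proposition}
If $1\le h\le j$, $\tau_h>\tau_{h-1}$ and $(D_h)$ holds, then $s>n\tau_h$.
\end{proposition}

\begin{proof}
Suppose that $s\le n\tau_h$. Let $k(i)$ be the least $k\in\{0,\dots,h\}$ that maximizes $\alpha_{ik}$. Then $\tau=\tau_h$, and the set $J=\{i:k(i)=h\}$ is not empty. Let $N$ run over $b,b^2,\dots,b^L$, and put $K=\sum_NK^N$ and $F_0=\sum_NF_0^N$.

Suppose first that $h\ge2$, and put $F_i=\sum_NF_i^N$. Different $N$ occupy different $z$. So $\|K\|\lesssim1$ by \eqref{sob} and \eqref{block}, and $T_K(F_1,\dots,F_l)=F_0$ on the support of $F_0$. If $i\notin J$, the $F_i^N$ have disjoint supports in $\nu$. If $i\in J$, they are all supported at $\nu=0$ and have disjoint supports in $z_{h-1}$. Put $\alpha_i^*=\alpha_{ih}$ for $i\notin J$ and $\alpha_i^*=\alpha_{i,h-1}$ for $i\in J$. Then $\|F_i\|_{\vec p_i}=L^{\alpha_i^*}$ for $i\ge1$, and $\|F_0\|_{\vec q}=L^{1-\alpha_0^*}$. Letting $L\to\infty$ in $(D_h)$, we obtain
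\[
0\ge1-\sum_{i=0}^l\alpha_i^*=\sum_{i\in J}(\alpha_{ih}-\alpha_{i,h-1}).
\]
This is impossible, since each term on the right is positive.

Now let $h=1$. Then $\|K\|\lesssim L^{1/v}$ by \eqref{sob}. For $i\ge1$, let $F_i$ be the unit mass at $0$ if $i\in J$, and let $F_i=\sum_NF_i^N$ otherwise. On the support of $F_0$ only $t=0$ contributes in \eqref{Pi}, and $F_i=F_i^N$ on the support of $g_i^N$. So again $T_K(F_1,\dots,F_l)=F_0$ on the support of $F_0$. The norm of $F_0$ is $L$ if $0\in J$, and $L^{1-\alpha_{01}}$ otherwise. Thus $(D_1)$ forces
\[
\frac1v\ge1-\sum_{i\notin J}\alpha_{i1}=\sum_{i\in J}\alpha_{i1}.
\]
This is impossible, since $\alpha_{i1}>1/v$ for $i\in J$.
\end{proof}

\begin{proposition}
If $(D_1)$ holds, then $s>ln/u$ and $s>n\tau_0$.
\end{proposition}

\begin{proof}
Testing $(D_1)$ on indicators of large cubes gives $|\wh K(0)|\lesssim\|\wh K\|_{L^u_s}$. By translation, $L^u_s(\T^{ln})\subset L^\infty$, which requires $s>ln/u$. If $u\le2$, then $\tau_0=(l+1)/u-1<l/u$, and we are done.

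Let $u>2$, and suppose that $0<s\le n\tau_0=n(l-1)/2$. In particular $l\ge2$. Let $N$ run over $b,\dots,b^L$, and put $N_*=b^{L+1}$, $F=P_{N_*}$ and
\[
A_N(t)=\sum_\nu F(\nu+t)\overline{P_N(\nu)}.
\]
We claim that, for $t\in b\Z^n$,
\begin{equation}\label{corr}
A_N(t)=\begin{cases}N^nP(t),&t\in bN\Z^n\cap[0,N_*)^n,\\0,&\text{otherwise.}\end{cases}
\end{equation}
It suffices to take $n=1$. If $bN$ divides $t$, then either the supports are disjoint, or $0\le t<N_*$ and $F(\nu+t)=P(\nu)P(t)$ for $0\le\nu<N$. Otherwise $t=b^at'$ with $b\le b^a\le N$ and $b\nmid t'$. The range of summation is then a union of blocks $\{b^ac+r:0\le r<b^a\}$. On such a block,
\[
P(\nu+t)\overline{P(\nu)}=P(c+t')\overline{P(c)}\,\varpi^{t'r_{a-1}},
\]
and the sum over $r$ vanishes. This proves \eqref{corr}.

For $r\in\{0,\dots,b-1\}^n$ put $g_{N,r}(\nu)=\varpi^{-r\cdot\nu}\overline{P_N(\nu)}$. Let $K^r$ be the kernel of $\sum_NN^{-nl}\Pi[g_{N,r},P_N,\dots,P_N]$. The symbol of the $N$-th term is $O(N^{-n(l-1)/2})$, so $\|K^r\|\lesssim L^{1/2}$ by \eqref{sob}. Put
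\[
H_r(\nu)=T_{K^r}(F,\dots,F)(\nu)=\sum_NN^{-nl}\sum_tg_{N,r}(\nu-t)A_N(t)^l .
\]
We have $|A_N|\le N^n$. The values $A_N(t)$ with $|t-\nu|\lesssim N$ involve only $O(N^n)$ values of $F$. Hence Plancherel's theorem and $|\wh{P_N}|\lesssim N^{n/2}$ give $\sum_{|t-\nu|\lesssim N}|A_N(t)|^2\lesssim N^{2n}$. Since $l\ge2$, it follows that $|H_r|\lesssim L$. On the other hand, \eqref{corr} and $P^{l+1}=1$ give
\[
b^{-n}\sum_r\sum_\nu\varpi^{r\cdot\nu}F(\nu)H_r(\nu)=\sum_NN^{-nl}\sum_{t\in b\Z^n}A_N(t)^{l+1}=b^{-n}LN_*^n .
\]
So for some $r$ we have $|H_r|\gtrsim L$ at $\gtrsim N_*^n$ points. Now $(D_1)$ yields $LN_*^{n/q_1}\lesssim L^{1/2}N_*^{n/q_1}$, which fails for large $L$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Necessity in Theorem \ref{weighted}}
Constant weights belong to $A(\delta)$, so \eqref{cond} is necessary. For \eqref{wcond} we use the building blocks with $h=j$. Let $I\subset\{0,\dots,l\}$ be nonempty. For $i\in I$ choose $k(i)\ge1$ with $\alpha_{i,k(i)}=\beta_{ij}$, and choose $0<\delta_i'<\delta_{ij}$. For $i\notin I$ put $k(i)=0$ and $\delta'_i=0$. Translate $g_i^N$ in $\nu$ by $y_i^N=10(i+1)N(1,\dots,1)$. This does not affect \eqref{ratio} or \eqref{block}. Let $N$ run through a sufficiently lacunary sequence of powers of $b$.

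\emph{The weights.} For each $N$, list the points of $B_N$ as $z^{(1)},\dots,z^{(V)}$. Take a Lipschitz map $\zeta_N:\R\to[N,2N]^n$ with $\zeta_N(t)=z^{(t)}$ for $t=1,\dots,V$. With a large integer $\Gamma=\Gamma(N)$, put $\iota_kz^{(t)}=(\Gamma^t-1)e_k$ for $k<j$. For $i\in I$ define
\[
c_i^N(x)=\begin{cases}y_i^N+\zeta_N\big(\log_\Gamma(1+|x_{k(i)}|)\big),&k(i)<j,\\y_i^N,&k(i)=j,\end{cases}
\]
and
\[
\Omega_i(x)=\inf_N\min\Big\{1,\frac{1+|x_j-c_i^N(x)|}N\Big\}^{n\delta_i'}.
\]
Put $\Omega_i=1$ for $i\notin I$, put $\Omega_{l+1}=\Omega_0$, and let $w_i=\Omega_i/\Omega_{i+1}$. Then $\prod_{i=0}^lw_i=1$. If the $\Gamma(N)$ are large, the $c_i^N$ are $1$-Lipschitz, so the weights are tempered. The $N$-th term in $\Omega_i$ differs from $1$ only when $x_j$ lies in the ball of radius $N$ about $c_i^N(x)$, and there $|x_j|\approx N$. These balls are well separated for different pairs $(i,N)$. Consequently
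\begin{equation}\label{wval}
w_i\circ\iota=V^{-\delta_i'}\quad\text{on the support of }g_i^N\qquad(0\le i\le l).
\end{equation}

We check \eqref{Ainf}. The weights do not depend on $x_k$ for $k>j$. Let $k<j$ and freeze the other variables. Then at most one $N$ is relevant, and $\log w_i$ is a Lipschitz function of $\log(1+|x_k|)$. Its Lipschitz constant is uniformly small if the $\Gamma(N)$ are large. So $\log w_i$ has small $BMO$ norm in $x_k$, and the John--Nirenberg inequality gives \eqref{Ainf} in $x_k$.

In $x_j$, the weight $\Omega_i^{-1/\delta_{ij}}\ge1$ belongs to $A_1$. Indeed, on a cube that meets at most one of the balls, it is the maximum of $1$ and a multiple of an $A_1$ weight $(1+|x_j-c|)^{-n\delta_i'/\delta_{ij}}$. A cube that meets several of the balls has side length at least comparable to the largest of their radii, so the average over it is $O(1)$. The $A_1$ property gives $\sup_Q\Omega_{i+1}\lesssim\cG_Q\Omega_{i+1}$ and $\langle\Omega_i^{-1}\rangle_{1/\delta_{ij},Q}\lesssim\cG_Q(\Omega_i^{-1})$. Therefore $\langle w_i^{-1}\rangle_{1/\delta_{ij},Q}\lesssim\cG_Q(w_i^{-1})$, and $\vec w\in A(\delta)$.

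\emph{The second condition in \eqref{wcond}.} Take $I=\{i:\beta_{ij}+\delta_{ij}>1/v\}$. If this set is empty, the condition follows from \eqref{cond}. Otherwise Lemma \ref{transfer}(b), \eqref{sob}, \eqref{block} and \eqref{wval} give
\[
V^{\delta_0'}\lesssim N^sV^{-\tau}\prod_{i=1}^lV^{-\delta_i'}.
\]
Hence $s/n\ge\tau+\sum_{i\in I}\delta_i'$. Letting $\delta_i'\to\delta_{ij}$ for $i\in I$ gives the condition.

\emph{The first condition in \eqref{wcond}.} Take $I=\{i_0\}$. Let $\theta_0\ge0$ be smooth, supported in the unit cube, with integral $1$, and put
\[
f_i=\sum_{z,\nu}|g_i^N(z,\nu)|\,\theta_0(\cdot-\iota(z,\nu)).
\]
Let $\phi$ be of type $\{1,\dots,d\}$, with $\operatorname{Re}\phi\ge1$ on a large fixed ball. Put $\phi^N(x)=V^{-1}\phi(x_1,\dots,x_j/N,\dots,x_d)$ and $m(\xi)=\prod_{i=1}^l\wh{\phi^N}(\xi_i)$. Then $\cA^{\vec u}_{\vec s}[m]\lesssim1$ and $T_m(f_1,\dots,f_l)=\prod_i\phi^N*f_i$.

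Consider the unit cube centered at $\iota(z,\nu)$, where $g_0^N(z,\nu)\ne0$. On this cube, $|\phi^N*f_i|\gtrsim1$ if $i\ne i_0$, and $|\phi^N*f_i|\gtrsim V^{-1}$ if $i=i_0$. Here the terms of $f_i$ with a different $z$ are negligible, because $\Gamma(N)$ is large. By \eqref{ratio}, the quotient $\|g_0^N\|_{\vec q}/\prod_{i\ge1}\|g_i^N\|_{\vec p_i}$ equals $V^{\beta_{i_0j}}$ if $i_0\ge1$, and $V^{\beta_{0j}-1}$ if $i_0=0$. In both cases \eqref{west} and \eqref{wval} give
\[
V^{\beta_{i_0j}+\delta_{i_0}'-1}\lesssim1 .
\]
Letting $N\to\infty$ and then $\delta'_{i_0}\to\delta_{i_0j}$, we obtain $\beta_{i_0j}+\delta_{i_0j}\le1$. This completes the proof of Theorem \ref{weighted}. \qed

\end{document}
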